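# Covers and definability in compactly generated triangulated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every compactly generated triangulated category, with no enhancement assumed, definable subcategories are covering. They are exactly the subcategories closed under products, pure subobjects and pure quotients, and the extension-closed ones are torsion classes. More generally, a subcategory closed under coproducts and pure quotients is covering if it is closed under products, or if it is closed under cones, or if the ambient category comes from a stable ∞-category. This strengthens each part of the main theorem of Laking and Vitória.

## 1. Introduction

Throughout, $\mathcal T$ is a compactly generated triangulated category. Subcategories are full and closed under isomorphisms, but need not be closed under shifts.

Let $\mathcal X$ be a subcategory. A morphism $f\colon Y\to M$ is *$\mathcal X$-epic* if every morphism from an object of $\mathcal X$ to $M$ factors through $f$. It is an *$\mathcal X$-precover* if moreover $Y\in\mathcal X$. It is *right minimal* if $fg=f$ forces $g\in\operatorname{End}(Y)$ to be invertible. An *$\mathcal X$-cover* is a right minimal precover. We call $\mathcal X$ *(pre)covering* if every object has an $\mathcal X$-(pre)cover; *preenveloping* is dual.

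We call $\mathcal X$ a *torsion class* if it is closed under summands and every $M$ lies in a triangle $X\to M\to V\to X[1]$ with $X\in\mathcal X$ and $\operatorname{Hom}(\mathcal X,V)=0$.

### Previously known results

Laking and Vitória [LV] proved the following when $\mathcal T$ is **algebraic**.

1. A subcategory closed under coproducts and pure quotients is precovering. One closed under products and pure subobjects is preenveloping.
2. A subcategory is definable if and only if it is closed under products, pure subobjects and pure quotients.
3. A subcategory closed under coproducts, pure quotients and extensions is a torsion class.

They obtain covers only for suspended subcategories. Over a ring, chain-level covers for certain cotorsion classes appear in [LZ].

Laking [La, Theorem 3.11] characterised definability by closure properties when $\mathcal T$ underlies a derivator. Statement 2 is also known for categories with a suitable enhancement. The recent papers [CG, HHL] state it under that hypothesis, citing work of Bird and Williamson.

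For arbitrary $\mathcal T$, the following were known.

- Definable subcategories are preenveloping [AMV, Proposition 4.5].
- Compactly generated t-structures and co-t-structures have right adjacent torsion pairs [Bo].
- Saorín and Šťovíček [SS] proved that the definable coaisle of a t-structure is a torsion class, and classified such coaisles by certain idempotent ideals. They also proved that pure-injective objects cogenerate t-structures.

These results on torsion pairs require closure under a shift. For general compactly generated torsion pairs, Šťovíček and Pospíšil [SP, Theorem 3.11] constructed a right adjacent torsion pair when $\mathcal T$ is algebraic.

### New results

Write $\Phi(\mathcal X)$ for the ideal of morphisms $\varphi$ between compact objects such that $\operatorname{Hom}(\varphi,X)=0$ for all $X\in\mathcal X$.

**Theorem A.** *Let $\mathcal T$ be any compactly generated triangulated category.*

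1. *Every subcategory closed under products and pure subobjects is preenveloping.*
2. *A subcategory is definable if and only if it is closed under products, pure subobjects and pure quotients.*
3. *Every definable subcategory is covering.*
4. *A definable subcategory $\mathcal D$ is a torsion class if and only if it is closed under extensions, if and only if $\Phi(\mathcal D)^2=\Phi(\mathcal D)$.*

**Theorem B.** *Let $\mathcal X\subseteq\mathcal T$ be closed under coproducts and pure quotients. Assume one of the following:*

- *(a) $\mathcal X$ is closed under products;*
- *(b) $\mathcal X$ is closed under cones;*
- *(c) $\mathcal T$ is the homotopy category of a stable ∞-category.*

*Then $\mathcal X$ is covering, and in case (b) it is coreflective. If $\mathcal X$ is also closed under extensions, then it is a torsion class.*

**Corollary C.** *In any compactly generated triangulated category, every definable torsionfree class is also a torsion class. In particular, every compactly generated torsion pair has a right adjacent torsion pair.*

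Condition (c) holds for all algebraic $\mathcal T$, and also for spectra and other homotopy categories of stable model categories. Thus Theorems A and B contain the whole theorem of [LV], and they replace precovers by covers even in the algebraic case. Theorem A, Theorem B(a,b) and Corollary C use no enhancement. I do not know whether Theorem B holds when none of (a)–(c) is assumed.

The difficulty is that the axioms of a triangulated category provide homotopy colimits only for countable sequences, while the usual constructions of covers are transfinite. We replace these constructions by a countable inverse tower and one injective hull (§4). We also bound the size of an object that maps to $M$ without killing a nonzero pure subobject (§5).

## 2. Preliminaries

Fix a small skeleton $\mathcal T^c$ of the compact objects. Let $\operatorname{Mod}\mathcal T^c$ be the Grothendieck category of additive functors $(\mathcal T^c)^{op}\to \mathrm{Ab}$, and put $yX=\operatorname{Hom}(-,X)|_{\mathcal T^c}$. An *element* of $yX$ is a morphism $C\to X$ with $C\in\mathcal T^c$.

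A morphism $f$ is a *pure monomorphism* (*pure epimorphism*) if $yf$ is a monomorphism (epimorphism). The *fibre* of $f$ is $\operatorname{cone}(f)[-1]$. We use the following standard facts; see [Ne1] and [Kr, §1].

**(F1)** $\mathcal T$ has products. The functor $y$ is homological, preserves products and coproducts, and reflects isomorphisms.

**(F2)** An object $E$ is *pure-injective* if $yE$ is injective. In that case $\operatorname{Hom}(X,E)\to\operatorname{Hom}(yX,yE)$ is bijective for every $X$, so morphisms to $E$ extend along pure monomorphisms. Every injective object of $\operatorname{Mod}\mathcal T^c$ is isomorphic to some $yE$.

**(F3)** For a sequence $X_0\to X_1\to\cdots$, we have $y(\operatorname{hocolim}X_n)=\varinjlim yX_n$. In particular, $\operatorname{hocolim}X_n$ is a pure quotient of $\coprod X_n$. Every compatible family $X_n\to M$ extends to $\operatorname{hocolim}X_n$.

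**(F4)** For a tower $\cdots\to Y_1\to Y_0$, every compatible family $A\to Y_n$ lifts to $\operatorname{holim}Y_n$. There are exact sequences
$$0\to{\varprojlim}^1\operatorname{Hom}(A[1],Y_n)\to\operatorname{Hom}(A,\operatorname{holim}Y_n)\to\varprojlim\operatorname{Hom}(A,Y_n)\to0 .$$

A subcategory is *definable* if it has the form
$$\{X:\operatorname{Hom}(\varphi,X)=0\text{ for all }\varphi\in\Phi\}$$
for a set $\Phi$ of morphisms in $\mathcal T^c$. Completing each $\varphi$ to a triangle shows that this agrees with the definition by coherent functors in [LV]. Let $\operatorname{Def}(\mathcal X)$ be the subcategory defined by $\Phi(\mathcal X)$. It is the smallest definable subcategory containing $\mathcal X$.

Definable subcategories are clearly closed under products, coproducts, pure subobjects and pure quotients. They are also closed under pure extensions. Indeed, let $0\to yX\to yY\to yZ\to0$ be exact, and let $\varphi\colon C\to D$ annihilate both ends. Choose a triangle $B\xrightarrow{\psi}C\xrightarrow{\varphi}D\to B[1]$. For $u\in yY(D)$, the element $u\varphi$ lies in $yX(C)$ and is killed by $\psi$. So $u\varphi=x\varphi=0$ for some $x\in yX(D)$.

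The letter $\kappa$ always denotes an infinite cardinal at least the number of morphisms of $\mathcal T^c$. For a functor $N$, let $|N|$ be its total number of elements. Call $X$ *$\kappa$-small* if $|yX|\le\kappa$. The $\kappa$-small objects include the compact objects, and are closed under shifts, cones, and coproducts of at most $\kappa$ objects.

The next lemma is a standard cell-attaching argument.

**Lemma 2.1.**

1. *Every morphism $S\to X$ with $S$ $\kappa$-small factors through a pure monomorphism $S'\to X$ with $S'$ $\kappa$-small. In particular, any set of at most $\kappa$ elements of $yX$ lies in the image of such a pure monomorphism.*
2. *The $\kappa$-small objects form a set up to isomorphism.*

*Proof.* (1) Put $S_0=S$. Given $S_n\to X$, let $P_n\to S_n$ be the morphism from a coproduct of compact objects whose components are all the elements of $\ker(yS_n\to yX)$. Its cone $S_{n+1}$ is $\kappa$-small, and $S_n\to X$ extends to $S_{n+1}$. By (F3), $S'=\operatorname{hocolim}S_n\to X$ is a pure monomorphism. For the second sentence, take $S$ to be a coproduct of compact objects.

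(2) Let $\mathcal S_0$ consist of the coproducts of at most $\kappa$ compact objects. Let $\mathcal S_{n+1}$ consist of the cones of morphisms from $\mathcal S_0$ to $\mathcal S_n$. Each $\mathcal S_n$ is essentially small. If $X$ is $\kappa$-small, apply the construction in (1) to a pure epimorphism $S\to X$ with $S\in\mathcal S_0$. Then $S'\to X$ is invertible, so $X$ is the homotopy colimit of a sequence with terms $S_n\in\mathcal S_n$. ∎

The *trace* $t_{\mathcal X}(Y)\subseteq yY$ is the sum of the images of $ya$, over all $a\colon X\to Y$ with $X\in\mathcal X$.

**Lemma 2.2.** *For every $\mathcal X$ and $Y$ there is an $\mathcal X$-epic morphism $p\colon Y'\to Y$ with pure-injective fibre such that $\operatorname{im}yp=t_{\mathcal X}(Y)$.*

*Proof.* Embed $yY/t_{\mathcal X}(Y)$ in an injective functor. By (F2) we get $e\colon Y\to E$ with $E$ pure-injective and $\ker ye=t_{\mathcal X}(Y)$. Take a triangle $E[-1]\to Y'\xrightarrow{p}Y\xrightarrow{e}E$. If $a\colon X\to Y$ with $X\in\mathcal X$, then $y(ea)=0$. Hence $ea=0$ by (F2), and $a$ factors through $p$. ∎

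The following is a form of the triangulated Wakamatsu lemma; compare [Jø].

**Lemma 2.3.** *Let $Z\xrightarrow{g}Y\xrightarrow{w}V\xrightarrow{v}Z[1]$ be a triangle in which $g$ is an $\mathcal X$-cover. Let $c\colon X\to V$ with $X\in\mathcal X$, and form a triangle $Z\xrightarrow{s}Z'\to X\xrightarrow{vc}Z[1]$. If $Z'\in\mathcal X$, then $c=0$.*

*In particular, a covering subcategory closed under extensions and summands is a torsion class.*

*Proof.* Since $g[1]vc=0$, we have $g=g's$ for some $g'\colon Z'\to Y$. Since $g$ is a precover, $g'=gr$ for some $r$. By minimality $rs$ is invertible, so $s$ is a split monomorphism and $vc=0$. Thus $c=wc'$ for some $c'\colon X\to Y$. As $c'$ factors through $g$, we get $c=0$. ∎

## 3. Preenvelopes and the characterisation of definability

**Proof of Theorem A(1).** Given $M$, choose $\kappa$ such that $M$ is $\kappa$-small. By Lemma 2.1(1), every morphism from $M$ to an object of $\mathcal X$ factors through a $\kappa$-small object of $\mathcal X$. By Lemma 2.1(2), the morphisms $M\to X_i$ to such objects form a set up to isomorphism. The induced morphism $M\to\prod X_i$ is a preenvelope. ∎

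For Theorem A(2) we use the classical idea that sufficiently saturated modules are pure-injective (see [Pr]). By (F2), a saturated ultrapower of $yX$ is then realised in $\mathcal T$, together with the quotient map onto it.

We need the following theorem of Keisler and Kunen [CK, Theorems 6.1.4 and 6.1.8]: *there is an ultrafilter $\mathcal U$ on a set $J$ such that the $\mathcal U$-ultrapower of every structure in a language of size at most $\kappa$ is $\kappa^+$-saturated.*

**Proposition 3.1.** *Let $\mathcal X$ be closed under products and pure quotients. There is a pure-injective $E\in\mathcal X$ with the following properties.*

1. *Let $Z\in\mathcal T$, and let $z$ be an element of $yZ$ that is not of the form $z'\varphi$ with $\varphi\in\Phi(\mathcal X)$. Then $ez\neq0$ for some $e\colon Z\to E$.*
2. *Every object of $\operatorname{Def}(\mathcal X)$ is a pure subobject of a power of $E$.*

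*In particular, $\mathcal X$ contains all pure-injective objects of $\operatorname{Def}(\mathcal X)$.*

*Proof.* By taking a product, choose $X\in\mathcal X$ with $\operatorname{Hom}(\varphi,X)\ne0$ for every morphism $\varphi$ of $\mathcal T^c$ outside $\Phi(\mathcal X)$. Define a functor $G$ by
$$G(C)=yX(C)^J/\mathcal U .$$
Ultrapowers are exact, so $G$ sends triangles to exact sequences.

Regard the disjoint union of the groups $yX(C)$ as a structure, with predicates for the groups and relations for addition and for the action of each morphism. Saturation says that a system of at most $\kappa$ equations and inequations in one unknown $g\in G(C)$, with constants from $G$, is solvable if each finite subsystem is.

We show that $G$ is injective, using Baer's criterion. Let $N\subseteq yC$ with $C\in\mathcal T^c$, and let $h\colon N\to G$. We must solve the equations $g\varphi=h(\varphi)$, for $\varphi\in N$. By taking a direct sum, finitely many of these reduce to a single one, with $\varphi\colon D\to C$. Take a triangle $B\xrightarrow{\psi}D\xrightarrow{\varphi}C\to B[1]$. Then $h(\varphi)\psi=h(\varphi\psi)=0$, and exactness provides a solution.

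By (F2), $G\cong yE$ with $E$ pure-injective, and the epimorphism $y(X^J)\to G$ comes from a pure epimorphism $X^J\to E$. Hence $E\in\mathcal X$.

(1) Write $z\colon C\to Z$. Consider the following system in $g\in G(C)$:
$$g\ne0,\qquad g\psi=0\quad\text{for all }\psi\colon B\to C\text{ in }\mathcal T^c\text{ with }z\psi=0 .$$
Again a finite subsystem reduces to a single $\psi$. Take a triangle $B\xrightarrow{\psi}C\xrightarrow{\varphi}D\to B[1]$. Then $z$ factors through $\varphi$, so $\varphi\notin\Phi(\mathcal X)$. Choose $x\colon D\to X$ with $x\varphi\neq0$. The diagonal image of $x\varphi$ in $G(C)$ solves the subsystem.

So the whole system has a solution $g$. The assignment $z\mapsto g$ defines a morphism from the subfunctor generated by $z$ to $G$. It extends to $yZ$, and (F2) gives $e$.

(2) If $Z\in\operatorname{Def}(\mathcal X)$, then (1) applies to every nonzero element of $yZ$. The resulting morphisms form a pure monomorphism from $Z$ to a power of $E$. If $Z$ is pure-injective, this monomorphism splits, so $Z\in\mathcal X$. ∎

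**Proof of Theorem A(2).** Necessity was noted in §2. Conversely, if $\mathcal X$ has the three closure properties, then Proposition 3.1(2) gives $\operatorname{Def}(\mathcal X)\subseteq\mathcal X$. ∎

## 4. Definable subcategories are covering

Fix a definable subcategory $\mathcal D$. Consider the following condition on a morphism $f\colon Y\to M$.

> $(*)$ For every pure monomorphism $i\colon A\to A'$ with $A'\in\mathcal D$, and every $a\colon A\to Y$ with $fa=0$, there is $a'\colon A'\to Y$ with $fa'=0$ and $y(a'i)=ya$.

Inverse towers are a familiar way to construct approximations; see for example [OPS]. Here we choose the tower using traces, which makes it Mittag-Leffler with no assumption on shifts.

**Proposition 4.1.** *Every $M$ has a $\mathcal D$-precover satisfying $(*)$.*

*Proof.* Put $Y_0=M$, and let $p_n\colon Y_{n+1}\to Y_n$ be given by Lemma 2.2 for $\mathcal D$. Write $T_n=t_{\mathcal D}(Y_n)=\operatorname{im}yp_n$.

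Since $p_n$ is $\mathcal D$-epic, $yp_n$ maps $T_{n+1}$ onto $T_n$. Therefore
$$\operatorname{im}(yY_m\to yY_n)=T_n\qquad\text{for all }m>n .$$
So the tower $\operatorname{Hom}(C,Y_n)$ is Mittag-Leffler for every compact $C$. Let $Y=\operatorname{holim}Y_n$, with projections $\pi_n$. By (F4),
$$yY\cong\varprojlim yY_n=\varprojlim T_n. \tag{4.1}$$
Each $T_n$ is annihilated by $\Phi(\mathcal D)$, hence so is $yY$. Thus $Y\in\mathcal D$. A morphism from an object of $\mathcal D$ to $M$ lifts successively to all $Y_n$, and hence to $Y$. So $f=\pi_0$ is a precover.

Now let $i$ and $a$ be as in $(*)$. We construct $b_n\colon A'\to Y_n$ with
$$b_0=0,\qquad b_ni=\pi_na,\qquad p_nb_{n+1}=b_n .$$
Given $b_n$, choose $b$ with $p_nb=b_n$. Then $\pi_{n+1}a-bi$ is killed by $p_n$. So it equals $wc$, where $w\colon K\to Y_{n+1}$ is the fibre of $p_n$ and $c\colon A\to K$. As $K$ is pure-injective, $c=c'i$ for some $c'$. Put $b_{n+1}=b+wc'$.

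Choose $a'\colon A'\to Y$ with $\pi_na'=b_n$ for all $n$. Then $fa'=0$, and $y(a'i)=ya$ by (4.1). ∎

Call $f\colon Z\to M$ **reduced** if there is no pure monomorphism $a\colon P\to Z$ with $P\ne0$ and $fa=0$.

**Proposition 4.2.** *Let $f\colon Y\to M$ satisfy $(*)$, with $Y\in\mathcal D$. Then there is a decomposition $Y=Q_1\oplus Z$ such that $f|_{Q_1}=0$ and $f|_Z$ is right minimal and reduced.*

*Proof.* Let $K\to Y$ be the fibre of $f$. Choose a $\mathcal D$-precover $A\to K$ by Proposition 4.1. Choose a pure monomorphism $A\to Q$ with $Q\in\mathcal D$ pure-injective, by Proposition 3.1. Applying $(*)$ to $A\to K\to Y$ gives $q\colon Q\to Y$ with $fq=0$ and the following property:
$$\text{if }B\in\mathcal D,\ a\colon B\to Y\text{ and }fa=0,\text{ then }ya=y(qb)\text{ for some }b\colon B\to Q. \tag{4.2}$$

Let $N=\ker yq$. By (F2) we can write $Q=Q_1\oplus Q_2$, where $yQ_2$ is an injective hull of $N$. Then $q|_{Q_1}$ is a pure monomorphism, so it splits. Write $Y=Q_1\oplus Z$ accordingly. We have $f|_{Q_1}=0$.

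Put $f'=f|_Z$, and let $r\colon Q\to Z$ be $q$ followed by the projection. The kernel of $yr$ contains $yQ_1\oplus N$, so it is essential in $yQ$. By (4.2), every $a\colon B\to Z$ with $B\in\mathcal D$ and $f'a=0$ satisfies $ya=y(rb)$ for some $b\colon B\to Q$.

*The morphism $f'$ is reduced.* Let $a\colon P\to Z$ be a pure monomorphism with $f'a=0$. Then $P\in\mathcal D$, so $ya=y(rb)$. Hence $yb$ is a monomorphism whose image meets the essential subobject $\ker yr$ trivially. So $P=0$.

*The morphism $f'$ is right minimal.* Suppose $f'g=f'$. Then $y(1-g)=y(rb)$ for some $b\colon Z\to Q$. The endomorphism $\varepsilon=y(br)$ of $yQ$ has essential kernel. Since $\ker(1-\varepsilon)\cap\ker\varepsilon=0$, the map $1-\varepsilon$ is a monomorphism. Its image is a summand of $yQ$ containing $\ker\varepsilon$, so it is all of $yQ$.

Thus $1-(yb)(yr)$ is invertible, and therefore so is $1-(yr)(yb)=yg$. By (F1), $g$ is invertible. ∎

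**Proof of Theorem A(3).** Apply Proposition 4.2 to the precover $f$ of Proposition 4.1. Since $f$ factors through $f|_Z$, the latter is a precover, and hence a cover. ∎

**Proof of Theorem A(4).** Torsion classes are closed under extensions. The converse follows from Theorem A(3) and Lemma 2.3.

Put $\Phi=\Phi(\mathcal D)$. An extension of two objects of $\mathcal D$ is annihilated by $\Phi^2$. So $\mathcal D$ is closed under extensions if $\Phi^2=\Phi$.

Conversely, let $\mathcal D$ be closed under extensions, and let $\varphi\colon C\to D$ lie in $\Phi$. Let $k\colon K\to D$ be the fibre of a $\mathcal D$-preenvelope of $D$. Let $k'\colon K'\to K$ be the fibre of a $\mathcal D$-preenvelope of $K$. By the octahedral axiom, $\operatorname{cone}(kk')\in\mathcal D$. Hence $\varphi=kk'c$ for some $c\colon C\to K'$.

Every morphism from $K$ to an object of $\mathcal D$ kills $k'c$. By Proposition 3.1(1), $k'c=z\varphi'$ with $\varphi'\in\Phi$. Also $kz\in\Phi$, because every morphism from $D$ to an object of $\mathcal D$ kills $k$. Thus $\varphi=(kz)\varphi'\in\Phi^2$. ∎

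**Proof of Corollary C.** Torsionfree classes are closed under extensions, so Theorem A(4) applies. The torsionfree class of a compactly generated torsion pair is $\mathcal S^\perp$ for some $\mathcal S\subseteq\mathcal T^c$. It is defined by the identity morphisms of the objects of $\mathcal S$. ∎

## 5. A bound for reduced morphisms

The next result is a triangulated analogue of El Bashir's theorem on pure submodules of large modules; see [BEE]. Its proof uses a tree of countable sequences in place of a transfinite chain of objects.

**Theorem 5.1.** *For every $M\in\mathcal T$ there is a cardinal $\lambda$ such that $|yX|\le\lambda$ for every reduced morphism $f\colon X\to M$. Hence the reduced morphisms to $M$ form a set up to isomorphism.*

*Proof.* Choose $\kappa$ such that $M$ is $\kappa$-small. In this proof, "small" means $\kappa$-small. By Lemma 2.1(2), choose $\mu\ge\kappa$ bounding the number of morphisms in a skeleton of the small objects. Put $\lambda=\mu^\kappa$, so that $\lambda^\kappa=\lambda\ge\kappa^+$.

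Let $f\colon X\to M$ be reduced. Call a pure epimorphism $q\colon X\to Q$ *narrow* if $|\ker yq|\le\kappa$, or equivalently if its fibre is small. Call a family of pure monomorphisms $s_i\colon S_i\to Q$ *independent* if the $S_i$ are nonzero and small, and the sum of the subfunctors $\operatorname{im}ys_i$ is direct.

*Step 1. If $q\colon X\to Q$ is narrow, every independent family in $Q$ has at most $\lambda$ members.*

Let $b\colon B\to X$ be the fibre of $q$, and let $k\colon K\to X$ be the fibre of $f$. The object $V=\operatorname{cone}(fb)$ is small. The octahedral axiom gives a triangle
$$K\xrightarrow{qk}Q\xrightarrow{u}V\to K[1].$$
Suppose the family has more than $\lambda$ members. By the choice of $\mu$, there are $i\neq j$ and an identification $S_i\cong S_j=:S$ under which $us_i=us_j$.

By independence, $s_i-s_j$ is a pure monomorphism. It is killed by $u$, so it equals $qkt$ for some $t\colon S\to K$. Then $kt\colon S\to X$ is a pure monomorphism with $fkt=0$. This contradicts reducedness.

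*Step 2. A tree of narrow quotients.*

Let $\Omega$ be the set of all sets of at most $\kappa$ elements of $yX$. For each finite sequence $\tau$ in $\Omega$ we choose a narrow $q_\tau\colon X\to Q_\tau$, starting with $q_\emptyset=1_X$.

Given $q_\tau$ and $w\in\Omega$, use Lemma 2.1(1) to choose a small pure subobject of $Q_\tau$ containing the image of $w$. Let $Q_\tau\to Q_{\tau w}$ be the morphism to its cone, and let $q_{\tau w}$ be the composite with $q_\tau$. Then $q_{\tau w}$ is narrow and kills $w$.

For an infinite sequence $\sigma=(w_0,w_1,\dots)$ in $\Omega$, write $\sigma|n=(w_0,\dots,w_{n-1})$ and put
$$Q_\sigma=\operatorname{hocolim}_n Q_{\sigma|n}.$$
By (F3), the induced morphism $q_\sigma\colon X\to Q_\sigma$ is narrow. Choose a maximal independent family in $Q_\sigma$, by Zorn's lemma applied to sets of image subfunctors. Let $N_\sigma\subseteq yX$ be the preimage of the sum of its images. Then $\ker yq_\sigma\subseteq N_\sigma$, and $|N_\sigma|\le\lambda$ by Step 1.

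*Step 3. There is a subfunctor $F\subseteq yX$ with $|F|\le\lambda$ such that $N_\sigma\subseteq F$ whenever all terms of $\sigma$ are subsets of $F$.*

Build an increasing chain $(F_\alpha)_{\alpha<\kappa^+}$ of subfunctors of size at most $\lambda$. Start from $0$ and take unions at limit ordinals. Let $F_{\alpha+1}$ be the sum of $F_\alpha$ and all $N_\sigma$ for which the terms of $\sigma$ are subsets of $F_\alpha$. There are at most $\lambda^\kappa=\lambda$ such $\sigma$.

Put $F=\bigcup F_\alpha$. It has the required property, because any set of at most $\kappa$ elements of $F$ lies in a single $F_\alpha$.

*Step 4. $F=yX$.*

Suppose $x$ is an element of $yX$ outside $F$. We recursively construct a sequence $\sigma=(w_n)$ and pure monomorphisms $i_n\colon S_n\to Q_{\sigma|n}$ with $S_n$ small.

Choose $i_0$ with $x$ in its image. Given $i_n$, put
$$w_n=F\cap(yq_{\sigma|n})^{-1}(\operatorname{im}yi_n).$$
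This set has at most $\kappa$ elements, since $q_{\sigma|n}$ is narrow. By Lemma 2.1(1), factor the composite $S_n\to Q_{\sigma|n}\to Q_{\sigma|n+1}$ as
$$S_n\to S_{n+1}\xrightarrow{i_{n+1}}Q_{\sigma|n+1},$$
with $S_{n+1}$ small and $i_{n+1}$ a pure monomorphism.

The compatible morphisms $S_n\to Q_\sigma$ extend to $i\colon S=\operatorname{hocolim}S_n\to Q_\sigma$. Since $yi=\varinjlim yi_n$, this is a pure monomorphism with small domain. By Step 3, $\ker yq_\sigma\subseteq N_\sigma\subseteq F$. Hence $q_\sigma x\neq0$, and so $S\ne0$.

Suppose $z\in F$ and $q_\sigma z\in\operatorname{im}yi$. Then $q_{\sigma|n}z\in\operatorname{im}yi_n$ for some $n$. So $z\in w_n$, and $q_\sigma z=0$. Thus $\operatorname{im}yi$ meets the image of $F$ trivially.

But the image of $F$ contains the sum of the chosen maximal independent family in $Q_\sigma$. We could therefore add $i$ to that family, a contradiction.

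So $|yX|\le\lambda$. The last assertion follows from Lemma 2.1(2). ∎

## 6. Covers in case (a) of Theorem B

Let $\mathcal X$ be closed under products, coproducts and pure quotients. Put $\mathcal D=\operatorname{Def}(\mathcal X)$.

Call $K$ *$\mathcal D$-injective* if morphisms to $K$ extend along every pure monomorphism $A\to A'$ with $A'\in\mathcal D$. It suffices to test this for $A'\in\mathcal X$, since every object of $\mathcal D$ is a pure subobject of an object of $\mathcal X$ by Proposition 3.1. The $\mathcal D$-injective objects include the pure-injective ones, and are closed under products and summands.

Call a morphism *admissible* if it is $\mathcal X$-epic and its fibre is $\mathcal D$-injective.

**Lemma 6.1.**

1. *Composites of admissible morphisms are admissible.*
2. *Every $\mathcal D$-cover is admissible.*
3. *Given a set of admissible morphisms $f_j\colon Y_j\to M$, some admissible morphism to $M$ factors through every $f_j$.*
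4. *If $f\colon Y\to M$ is admissible, then some admissible, right minimal and reduced morphism $Z\to M$ factors through $f$.*

*Proof.* (1) Let $g\colon Z\to Y$ and $f\colon Y\to M$ be admissible. The octahedral axiom gives a triangle of fibres
$$K_g\to K_{fg}\to K_f\xrightarrow{\partial}K_g[1],$$
in which $\partial$ factors through the morphism $Y\to\operatorname{cone}(g)$. Since $g$ is $\mathcal X$-epic, $\partial$ kills every morphism from an object of $\mathcal X$.

Let $i\colon A\to A'$ be a pure monomorphism with $A'\in\mathcal X$, and let $a\colon A\to K_{fg}$. The composite $A\to K_f$ extends to $A'$, and the extension lifts to some $b\colon A'\to K_{fg}$. The difference $a-bi$ factors through $K_g$, so it extends along $i$. Hence $a$ extends along $i$.

(2) Let $Z\to Y$ be a $\mathcal D$-cover with fibre $K$. It is $\mathcal X$-epic because $\mathcal X\subseteq\mathcal D$. Let
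$$A\xrightarrow{i}A'\to A''\xrightarrow{\delta}A[1]$$
be a triangle with $i$ a pure monomorphism and $A'\in\mathcal D$. Then $A''\in\mathcal D$ and $y\delta=0$.

Given $a\colon A\to K$, apply Lemma 2.3 to $\mathcal D$ and $c=a[1]\delta$. Since $yc=0$, the object $Z'$ in that lemma is a pure extension of objects of $\mathcal D$, so it lies in $\mathcal D$. Hence $a[1]\delta=0$, which means that $a$ extends along $i$.

(3) Let $Y\to M$ be the fibre of $M\to\prod_j\operatorname{cone}(f_j)$. It is $\mathcal X$-epic and factors through each $f_j$. Its own fibre is the product of the fibres of the $f_j$.

(4) Take a $\mathcal D$-cover $Y'\to Y$, by Theorem A(3). The composite $f'\colon Y'\to M$ is admissible by (1) and (2). It satisfies $(*)$, because a morphism killed by $f'$ lifts to its $\mathcal D$-injective fibre.

By Proposition 4.2, $Y'=Q_1\oplus Z$ with $f'|_{Q_1}=0$ and with $f'|_Z$ right minimal and reduced. The morphism $f'|_Z$ is $\mathcal X$-epic, and its fibre is a summand of the fibre of $f'$. So it is admissible. ∎

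**Proposition 6.2.** *$\mathcal X$ is covering.*

*Proof.* Fix $M$. By Theorem 5.1, the reduced admissible morphisms to $M$ have a set of representatives. Apply Lemma 6.1(3) to this set, and then apply Lemma 6.1(4). We obtain a right minimal admissible morphism $f\colon Z\to M$ that factors through every reduced admissible morphism to $M$. By Lemma 6.1(4) again, $f$ factors through *every* admissible morphism to $M$.

Let $p\colon Z'\to Z$ be given by Lemma 2.2 for $\mathcal X$. It is admissible, hence so is $fp$. Therefore $f=fps$ for some $s\colon Z\to Z'$. By minimality $ps$ is invertible, so
$$t_{\mathcal X}(Z)=\operatorname{im}yp=yZ .$$
Thus $Z$ is a pure quotient of a coproduct of objects of $\mathcal X$. So $Z\in\mathcal X$, and $f$ is an $\mathcal X$-cover. ∎

## 7. Covers in cases (b) and (c) of Theorem B

Let $\mathcal X$ be closed under coproducts and pure quotients, and fix $M$. We combine Theorem 5.1 with Enochs's method of maximising kernels [En].

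Let $\mathcal X/M$ be the category whose objects are the morphisms $X\to M$ with $X\in\mathcal X$, and whose morphisms are commutative triangles in $\mathcal T$. Call an object of $\mathcal X/M$ *closed* if every morphism out of it in $\mathcal X/M$ is a pure monomorphism.

A closed object $f\colon X\to M$ is reduced. Indeed, let $a\colon P\to X$ be a pure monomorphism with $fa=0$. Then $f$ factors through the pure quotient $X\to\operatorname{cone}(a)$. This morphism must be a pure monomorphism, so $P=0$.

Consider the following condition.

> $(\dagger)$ Every object $X$ of $\mathcal X/M$ admits a morphism $g\colon X\to X'$ in $\mathcal X/M$ such that $\ker y(hg)=\ker yg$ for every $h\colon X'\to X''$ in $\mathcal X/M$.

**Lemma 7.1.** *If $(\dagger)$ holds, then $M$ has a closed $\mathcal X$-precover.*

*Proof.* Starting from any object $X_0$ of $\mathcal X/M$, choose morphisms $g_n\colon X_n\to X_{n+1}$ as in $(\dagger)$. By (F3), $X_\infty=\operatorname{hocolim}X_n$ lies in $\mathcal X$ and has a compatible morphism to $M$.

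Let $h\colon X_\infty\to X''$ be a morphism in $\mathcal X/M$. An element of $\ker yh$ comes from an element of some $yX_n$. By $(\dagger)$ that element is killed by $g_n$. So $\ker yh=0$, and $X_\infty$ is closed.

Thus every object of $\mathcal X/M$ maps to a closed one. By Theorem 5.1 the closed objects have a set of representatives, and their coproduct is a precover. Mapping this precover to a closed object gives a closed precover. ∎

**Proposition 7.2.** *If $\mathcal X$ is closed under cones, then it is coreflective, and in particular covering.*

*Proof.* We verify $(\dagger)$ for $f\colon X\to M$. For each subfunctor $N\subseteq yX$ that occurs as the kernel of a morphism in $\mathcal X/M$, choose one such morphism $g_N\colon X\to X_N$. Let $X'$ be the cone of
$$\coprod_N X\longrightarrow X\oplus\coprod_NX_N,$$
where the $N$-th component is $(1,-g_N)$. Then $X'\in\mathcal X$, and the given morphisms to $M$ extend to $X'$. The morphism $g\colon X\to X'$ factors through every $g_N$, so $\ker yg$ contains every $N$. This proves $(\dagger)$.

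Let $f\colon X\to M$ now be a closed precover. Suppose $a\colon A\to X$ satisfies $A\in\mathcal X$ and $fa=0$. Then $f$ extends along $s\colon X\to\operatorname{cone}(a)$, so $s$ is a morphism in $\mathcal X/M$. Hence $ys$ is a monomorphism and $ya=0$.

If $fg=f$, taking $a=1-g$ gives $yg=1$. So $f$ is a cover.

Return to a general $a$ as above. Since $f$ is a precover, there is $r\colon\operatorname{cone}(a)\to X$ with $frs=f$. By minimality $s$ is a split monomorphism, so $a=0$. Thus $\operatorname{Hom}(A,f)$ is bijective for all $A\in\mathcal X$, and $f$ is a coreflection. (For the passage from precovers to coreflections, compare [Ne2, Proposition 1.4].) ∎

**Proposition 7.3.** *If $\mathcal T$ is the homotopy category of a stable ∞-category $\mathscr C$, then $\mathcal X$ is covering.*

*Proof.* Coproducts in $\mathcal T$ are coproducts in $\mathscr C$, since $\pi_n\operatorname{Map}(A,B)=\operatorname{Hom}(A,B[-n])$. By [Lu, Proposition 1.4.4.1], $\mathscr C$ therefore has all small colimits, and the compact objects of $\mathcal T$ are compact in $\mathscr C$. So $y$ sends filtered colimits in $\mathscr C$ to filtered colimits.

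It follows that a filtered colimit of objects of $\mathcal X$ is a pure quotient of their coproduct, and so lies in $\mathcal X$. Also, every morphism of $\mathcal X/M$ lifts to the slice ∞-category $\mathscr C_{/M}$, by choosing a homotopy. We can therefore build ordinal-indexed diagrams in $\mathscr C_{/M}$, with terms in $\mathcal X$, by recursion.

Suppose $(\dagger)$ fails for $X_0\to M$. Build such a diagram $(X_\alpha)$ starting from $X_0$, taking colimits at limit ordinals. At successor steps, the failure of $(\dagger)$ lets us strictly enlarge $\ker(yX_0\to yX_\alpha)$. This can be continued to any length, which is impossible because $yX_0$ has only a set of subfunctors. So $(\dagger)$ holds, and Lemma 7.1 gives a closed precover $f\colon X\to M$.

Suppose $fg=f$ and $g$ is not invertible. Since $f$ is closed, $yg$ is a monomorphism that is not an epimorphism. Let $\theta$ be a cardinal larger than the number of subfunctors of $yX$.

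Build a diagram $(X_\alpha)_{\alpha\le\theta}$ in $\mathscr C_{/M}$ with every term equal to $f$, as follows. At a successor step, use a lift of $g$. At a limit step, take the colimit of the earlier terms and follow it by a morphism to $f$. Such a morphism exists because the colimit lies in $\mathcal X$ and $f$ is a precover.

All transition maps are pure monomorphisms, since $f$ is closed. So the images of the $yX_\alpha$ in $yX_\theta=yX$ form a strictly increasing chain of length $\theta$. This contradicts the choice of $\theta$. Hence $f$ is a cover. ∎

**Proof of Theorem B.** The covering and coreflectivity statements are Propositions 6.2, 7.2 and 7.3. Summands are pure quotients, so the statement on torsion classes follows from Lemma 2.3. ∎
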